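\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pw}[1]{\mathsf{PW}\langle #1\rangle}
\newcommand{\wpw}[1]{\mathsf{WPW}\langle #1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Dichotomy for Possible Winners in Spatial Voting\\ with Incomplete Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In partial spatial voting the candidates are known points of $\R^d$, each voter is known only to lie in an axis-parallel box, and voters rank the candidates by distance. We classify the complexity of finding possible winners in this model. For every $d\ge2$, the problem is NP-complete under every pure positional scoring rule except plurality and veto, which are known to be tractable. Hardness was previously known only for $k$-approval with $k\ge3$. It holds even if the voters are uncertain about a single issue, and our reduction depends only on the positions at which the score vector drops. Dimension two is the exact threshold for such a dichotomy: assuming the Exponential Time Hypothesis, there is a pure rule whose one-dimensional problem is neither in P nor NP-complete. Finally, we determine the complexity of the \emph{weighted} possible winner problem for every score vector in every dimension.
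\end{abstract}

\section{Introduction}

In a spatial election, candidates and voters take stands on $d$ issues and are identified with points of $\R^d$. Each voter ranks the candidates from nearest to farthest. The stands of the candidates are usually public, whereas those of the voters can only be estimated. Imber et al.~\cite{imber} capture this by describing each voter with one interval per issue, that is, with a box. The \emph{possible winner} problem $\pw{d}$ asks whether the voters can be placed in their boxes so that a given candidate wins. We study it under positional scoring rules, in which a voter gives $s(k)$ points to the candidate in position $k$ of her ranking.

When the incomplete votes are partial orders, there is a complete answer. The possible winner problem is in P for plurality and veto, and NP-complete for all other pure scoring rules~\cite{betzler,baumeister,xia}. (Purity is a mild condition relating the score vectors for different numbers of candidates.) This theorem does not transfer to boxes, since neither model can express the other~\cite{imber}. In fact, geometry can help. Imber et al.\ solve $\pw{1}$ in polynomial time for all two-valued rules and two further families, and Shachnai, Shavitt and Wiese~\cite{ssw} do so for all rules with a constant number of nonzero scores. Much less is known for $d\ge2$. Plurality and veto are in P, $k$-approval is NP-complete for fixed $k\ge3$~\cite{imber}, and the problem is fixed-parameter tractable in the number of candidates~\cite{ssw}. To our knowledge, the complexity of every other rule was open, including Borda, $2$-approval and $2$-veto.

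This raises three questions. (1)~Does geometry make any further rule tractable when $d\ge2$? (2)~Is there a dichotomy between P and NP-completeness on the line? (3)~Which rules are tractable for the problem $\wpw{d}$, in which voters have weights? For two-valued rules and $d\ge2$, the last question is posed in~\cite{ssw}. Table~\ref{tab} summarizes our answers.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}l|p{5.6cm}p{6.3cm}@{}}
\toprule
\textbf{Problem} & \textbf{Previous results} & \textbf{This paper}\\
\midrule
$\pw{d}$, $d\ge2$ & in P for plurality and veto; NP-complete for $k$-approval, $k\ge3$~\cite{imber} & NP-complete for every pure rule except plurality and veto [Theorem~\ref{thm:dichotomy}]\\[3pt]
$\pw{1}$ & in P for several families~\cite{imber,ssw} & no dichotomy for pure rules, assuming ETH [Theorem~\ref{thm:line}]\\[3pt]
$\wpw{1}$ & two-valued rules and Borda~\cite{ssw} & dichotomy for all score vectors [Theorem~\ref{thm:weighted}]\\[3pt]
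$\wpw{d}$, $d\ge2$ & hard cases inherited from the rows above & NP-complete for every score vector of length at least $3$ [Theorem~\ref{thm:weighted}]\\
\bottomrule
\end{tabular}
\caption{Complexity of the possible winner problem under positional scoring rules.}
\label{tab}
\end{table}

Our main result is that the answer to the first question is no. For every $d\ge2$, the spatial model has exactly the same dichotomy as the partial order model. We prove a stronger statement that does not involve purity: there is a single reduction from \textsc{3-Sat} that works for every sufficiently long score vector other than plurality and veto. It reads only the set of positions at which the vector drops, so the scores may be arbitrarily large. Every voter it creates is a point or a horizontal segment.

The main difficulty is to control the scores. Reductions for partial orders add whichever complete votes they need. In the plane, $m$ candidates induce only $O(m^4)$ rankings, and these are dictated by the same points that must encode the formula. We separate the two tasks by placing the candidates very close to the vertices of a regular polygon. Distant voters see only the polygon, and we use them to balance the scores. Voters near the center see the small displacements of the candidates, and we use these to encode the formula.

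Second, we show that no dichotomy exists on the line, unless the Exponential Time Hypothesis (ETH) fails. The witness is the Borda rule truncated to the first $\lceil\ln^2m\rceil$ positions.

Finally, we classify the weighted problem completely. For $d\ge2$ it is NP-complete as soon as there are three candidates. On the line, one inequality between the scores separates the hard vectors from the tractable ones. The weighted results of~\cite{ssw} for two-valued rules and for Borda are special cases.

\subsection{Related Work}

Konczak and Lang~\cite{konczak} introduced possible and necessary winners. Xia and Conitzer~\cite{xia} proved hardness for many common rules. Betzler and Dorn~\cite{betzler} classified all pure scoring rules but one, and Baumeister and Rothe~\cite{baumeister} settled the last case. The classification was later studied for restricted partial orders~\cite{chakraborty,kenig}. Walsh~\cite{walsh} considered incomplete single-peaked preferences, and Elkind, Lackner and Peters~\cite{survey} survey algorithms for restricted domains. Springham et al.~\cite{springham} recently studied multiwinner elections with incomplete spatial preferences.

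Faliszewski et al.~\cite{faliszewski} studied weighted coalitional manipulation in single-peaked elections, and Brandt et al.~\cite{brandt} classified it for all score vectors. The inequality in our weighted dichotomy on the line comes from their classification, as does the idea of producing score differences with two opposing votes. The problems differ, since a manipulator may cast any single-peaked vote, and our proof does not use their theorem.

Our reductions borrow several other known ideas. Balancing scores with cyclically shifted votes is standard in the partial order model~\cite{betzler}. Our linear utilities are those of power diagrams~\cite{aurenhammer}. Turning triples of sum zero into geometric incidences by means of a cubic is an idea from the theory of \textsc{3Sum}-hardness~\cite{gajentaan}. The algorithm in Section~\ref{sec:line} is a variant of the one in~\cite{ssw}, which builds on an exchange argument of Baptiste~\cite{baptiste}.

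\section{Preliminaries}

\subsection{Scoring Rules}

Let $[r]=\{1,\dots,r\}$. A \emph{score vector} for $m\ge2$ candidates is a non-constant integer vector $s$ with $s(1)\ge\dots\ge s(m)$. A ranking $R$ gives the score $R(c)=s(k)$ to the candidate $c$ in position $k$. A candidate \emph{beats} another if its total score is strictly higher, and it \emph{wins} if nobody beats it. Positive affine transformations of $s$ do not affect the winners.

Let $\delta_k=s(k)-s(k+1)$. A position $k\in[m-1]$ is a \emph{step} if $\delta_k>0$, and $K(s)$ is the set of steps. A \emph{run} is a maximal interval of positions with equal scores. \emph{Plurality} has $K(s)=\{1\}$ and \emph{veto} has $K(s)=\{m-1\}$. We call these two kinds of vectors \emph{exceptional}. The \emph{$k$-truncated Borda} vector is $(k,k-1,\dots,1,0,\dots,0)$.

A \emph{scoring rule} is a sequence $(s_m)_{m\ge2}$ of score vectors, computable in time polynomial in $m$. It is \emph{pure} if each $s_m$ is obtained from $s_{m+1}$ by deleting one entry, up to a positive affine transformation.

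\subsection{Partial Spatial Voting}

The $m$ candidates are distinct rational points of $\R^d$. Each of the $n$ voters is a product of $d$ closed intervals with rational endpoints. A voter whose box is a single point is \emph{fixed}. A \emph{completion} chooses a point in each box. The voter then ranks the candidates by increasing Euclidean distance from that point, with ties broken by a fixed order of the candidates.

\begin{definition}
Given such an election and a candidate $c^*$, the problem $\pw{d}$ asks whether $c^*$ wins in some completion. In $\wpw{d}$, each voter also has a positive integer weight, written in binary, which multiplies the scores she gives.
\end{definition}

Both problems are in NP. Indeed, the points of a box that induce a given ranking form the solution set of a system of strict and weak linear inequalities, so they include a point of polynomial size if they exist at all.

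On the line we number the candidates so that $c_1<\dots<c_m$. The first $h$ candidates of any ranking are consecutive on the line. Consequently,
\begin{equation}\label{eq:window}
\text{$c_i$ is among the first $h$ candidates}\iff\text{$c_i$ is ranked above both $c_{i-h}$ and $c_{i+h}$,}
\end{equation}
where nonexistent candidates are ignored. The midpoints of pairs of candidates, together with the open intervals into which they cut the line, are called \emph{cells}. There are at most $m^2$ cells, and the ranking is constant on each.

\subsection{Complexity Background}

In \textsc{Numerical 3-Dimensional Matching} (N3DM) we are given a bound $B$ and three lists of $\nu$ positive integers, each smaller than $B$. We must split the numbers into $\nu$ triples of sum $B$, each containing one number from every list. This problem is NP-complete even with numbers in unary~\cite{garey}. \textsc{Partition} asks whether given positive integers of total $2A$ have a subset of total $A$, and is NP-complete with numbers in binary~\cite{garey}. ETH states that \textsc{3-Sat} on $N$ variables cannot be solved in time $2^{o(N)}$. It implies that \textsc{Vertex Cover} on a graph $(V,E)$ cannot be solved in time $2^{o(|V|+|E|)}$~\cite{ipz}.

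\section{$\pw{d}$ in Two or More Dimensions}\label{sec:plane}

This section proves the dichotomy. We first replace distances by linear utilities. A long score vector has either many steps or a long run, and we treat these possibilities separately. The second splits into two cases, according to what lies next to the run.

Several parameters below are chosen ``sufficiently large'' or ``sufficiently small''. Each has to satisfy polynomially many explicit inequalities in previously chosen rationals. Every construction has a constant number of such stages, so all numbers have polynomial length and can be computed in polynomial time.

\subsection{Linear Instances}

\begin{definition}
A \emph{linear instance} assigns to the candidates $j$ distinct rational unit vectors $u_j\in\R^2$ and rational \emph{offsets} $o_j$. Each voter is a horizontal segment, possibly a single point. The \emph{utility} of $j$ at $z\in\R^2$ is
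\[
U_j(z)=o_j+\ip{u_j}{z}.
\]
A ranking is \emph{consistent} with $z$ if it lists the candidates by non-increasing utility at $z$. It is \emph{available} to a voter if it is consistent with some point of her segment.

The instance is \emph{winning} if one can choose a point on each segment so that $c^*$ wins for all rankings consistent with these points. It is \emph{losing} if $c^*$ wins for no choice of available rankings.
\end{definition}

\begin{lemma}\label{lem:realize}
A linear instance can be transformed in polynomial time into an instance of $\pw{2}$ whose voters are points and horizontal segments. For every score vector and every way of breaking ties, winning instances become yes-instances and losing instances become no-instances.
\end{lemma}

\begin{proof}
On each segment, mark the endpoints and every isolated point at which two utilities are equal. The \emph{test points} are the marked points and the midpoints between consecutive marked points. Every point of a segment has the same consistent rankings as some test point of that segment. Let $\mu\in(0,1]$ be a lower bound on all nonzero differences of utilities at test points. Let $\Lambda\ge1$ bound all $|o_j|$, and $\|z\|$ for all points $z$ on segments. Put $\eta=\mu/(4\Lambda^2)$.

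Place candidate $j$ at $c_j=(1-\eta o_j)u_j$, and scale each segment by $\eta$. Then
\[
\|\eta z-c_j\|^2=1+\eta^2\|z\|^2-2\eta\Big(U_j(z)-\eta\, o_j\big(\ip{u_j}{z}+o_j/2\big)\Big).
\]
The term subtracted from $U_j(z)$ has absolute value at most $3\mu/8$. Hence $\eta z$ is strictly closer to $c_i$ than to $c_j$ whenever $U_i(z)-U_j(z)\ge\mu$. In particular, if $z$ is a test point, then the Euclidean ranking at $\eta z$ is consistent with $z$. So winning instances become yes-instances.

An arbitrary point $z$ of a segment lies between a marked point $z'$ and an adjacent midpoint $z''$, or is itself marked. If $U_i(z')>U_j(z')$, then also $U_i(z'')>U_j(z'')$. Both differences are at least $\mu$, and by linearity so is the difference at $z$. Thus the Euclidean ranking at $\eta z$ is consistent with $z'$, and hence available. So losing instances become no-instances.
\end{proof}

Inscribe a regular $m$-gon in the unit circle and number its vertices clockwise by $\Z_m$. All our linear instances are \emph{regular}: for some rotation of this polygon, each $u_j$ is within angle $\pi/(4m)$ of vertex $j$. Such rational unit vectors are given by the usual rational parametrization of the circle.

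For $\theta\in\Z_{2m}$, consider the direction at clockwise angle $(\theta+\frac12)\pi/m$ from vertex $0$. Let $R_\theta$ rank the vertices by their angular distance from this direction. These distances are $\frac\pi m\cdot\frac12,\frac\pi m\cdot\frac32,\dots,\frac\pi m(m-\frac12)$, and
\begin{equation}\label{eq:rank}
\text{$j$ has position $k$ in $R_\theta$}\iff \theta\equiv 2j+k-1\ \text{ or }\ \theta\equiv 2j-k\pmod{2m}.
\end{equation}
The two values of $\theta$ have different parities. Hence each candidate takes each position exactly once in the $m$ rankings with even $\theta$, and exactly once in those with odd $\theta$.

\begin{lemma}\label{lem:far}
Given a regular instance with arbitrary offsets and $\theta\in\Z_{2m}$, we can compute a point whose only consistent ranking is $R_\theta$.
\end{lemma}

\begin{proof}
Take a rational vector $z$ within angle $\pi/(8m)$ of the direction defining $R_\theta$. The angles between $z$ and the vectors $u_j$ differ from the distances above by at most $3\pi/(8m)$. So the numbers $\ip{u_j}{z}$ are strictly ordered as in $R_\theta$. Multiply $z$ by a factor large enough to make the offsets irrelevant.
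\end{proof}

We may therefore add fixed voters with any of the rankings $R_\theta$, once the offsets have been chosen.

\subsection{Score Vectors with Many Steps}

The idea is to look at the polygon along an axis of symmetry. Mirror images are then almost tied, and we can prescribe the order within each mirror pair by a line of our choice.

\begin{lemma}\label{lem:many}
Given an instance of N3DM with bound $B$ and a set $K\subseteq[m-1]$ with $|K|\ge6B$, we can construct in polynomial time a linear instance with $m$ candidates. For every $s$ with $K(s)=K$, it is winning if the matching exists and losing otherwise.
\end{lemma}

\begin{proof}
Subtract $2B$ from the numbers in the first list and add $B$ to those in the third. The three lists now lie in disjoint, increasing ranges, and we seek triples of sum zero. Let $\Gamma$ be the set of values that occur and let $\mu_t$ be the multiplicity of $t\in\Gamma$. Note that $|\Gamma|<3B$.

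\emph{Step 1: the candidates.} At least $3B$ steps have the same parity. Let $\tau=1$ if they are odd and $\tau=0$ if they are even. Rotate the polygon so that the direction at angle $\tau\pi/m$ from vertex $0$ points upward. The vertices off the vertical axis form mirror pairs. When all vertices are listed from top to bottom, the pairs occupy the positions $(1,2),(3,4),\dots$ if $\tau=1$, and $(2,3),(4,5),\dots$ if $\tau=0$. Both $R_\tau$ and $R_{\tau-1}$ are such lists. The former puts the right member of every pair first, and the latter the left member.

Label the pairs with distinct integers of absolute value at most $Q=2B+m$, so that each $t\in\Gamma$ labels a pair in positions $(k,k+1)$ with $k\in K$. Put $\mu_t=0$ for the other labels. Let $c^*$ be a candidate outside the pairs labelled by $\Gamma$. Define
\[
f_t(x,y)=x-ty+t^3,\qquad Y=4Q^3 .
\]
Our voters will use coordinates $(x,y)$ in the \emph{window} $|x|\le2QY$, $|y|\le Y$. These coordinates stand for the point $z=(x,(y+2Y)/\varepsilon)$, where $\varepsilon>0$ is small.

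For each right member or unpaired vertex $j$, choose $u_j$ within angle $\varepsilon$ of the vertex. If $j$ and $j'$ are the right and left members of pair $t$, let $u_{j'}$ be the reflection of $u_j$ in the line through the origin orthogonal to $(1,-\varepsilon t)$. Then $u_j-u_{j'}=\kappa\cdot(1,-\varepsilon t)$ for a rational $\kappa\in(0,2]$. Set $o_j=\kappa(2tY+t^3)$ for each right member $j$, and set all other offsets to zero. This gives
\[
U_j(z)-U_{j'}(z)=\kappa f_t(x,y).
\]
The offsets and $|x|$ are bounded independently of $\varepsilon$, while the second coordinate of $z$ is at least $Y/\varepsilon$. Distinct heights of vertices differ by $\Omega(m^{-2})$. So for sufficiently small $\varepsilon$ the instance is regular, and throughout the window the candidates are ranked by the heights of their vertices. Within pair $t$, the right member comes first if $f_t>0$ and second if $f_t<0$. We say that a ranking has \emph{passed} $t$ if it puts the right member first.

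\emph{Step 2: the uncertain voters.} Consider values $t_1<t_2<t_3$, one from each list, with sum zero. Put $x_0=-t_1t_2t_3$ and $y_0=-(t_1t_2+t_1t_3+t_2t_3)$. Then
\[
f_t(x_0,y_0)=(t-t_1)(t-t_2)(t-t_3),
\]
which has absolute value at least $1$ for every other label $t$. Create $\nu$ voters on the segment $|x-x_0|\le1/3$, $y=y_0+1/(4Q)$. On this segment $f_t$ does not vanish for any other label, and $f_{t_i}$ turns from negative to positive at $x=x_0+t_i/(4Q)$. So, relative to her left endpoint, such a voter additionally passes a prefix of $(t_1,t_2,t_3)$, and she can choose any prefix. We say that she \emph{crosses} the labels in this prefix. We create these voters for every such triple of values.

A matching exists if and only if the voters can be placed so that each $t\in\Gamma$ is crossed exactly $\mu_t$ times. Given a matching, move one voter for each matched triple to her right endpoint and leave the others at their left endpoints. Conversely, suppose that the counts are correct. Then exactly $\nu$ voters cross their first label and exactly $\nu$ cross their third. So every voter crosses all three of her labels or none, and the former voters describe a matching.

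\emph{Step 3: balancing.} Let $N_t$ be $\mu_t$ plus the number of voters who have passed $t$ at their left endpoints. A fixed voter at $((t+\frac12)Y,Y)$ has passed exactly the labels $t'\le t$. One at $((\frac12-t)Y,-Y)$ has passed exactly the labels $t'\ge t$. Adding these two voters raises $N_t$ by two and every other $N_{t'}$ by one. By adding polynomially many such voters we make all $N_t$ equal to the same number $N$. Let $n_0$ be the number of voters created so far.

If every label $t$ is crossed $\mu_t$ times, these voters give the same scores as $N$ copies of $R_\tau$ and $n_0-N$ copies of $R_{\tau-1}$. Add $N$ copies of every other $R_\theta$ with $\theta\equiv\tau\pmod 2$, and $n_0-N$ copies of every other $R_\theta$ with $\theta\equiv\tau-1\pmod 2$. All candidates then have the score $Z=n_0\sum_k s(k)$.

In general, let $t$ be crossed $n_t$ times. If pair $t$ occupies positions $(k,k+1)$, its members have the scores $Z\pm\delta_k(n_t-\mu_t)$. The score of $c^*$ is always $Z$. Hence $c^*$ wins if and only if $n_t=\mu_t$ for all $t\in\Gamma$.
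\end{proof}

\subsection{Score Vectors with a Long Run}\label{sec:run}

We now suppose that $\{p+1,\dots,q\}$ is a run and that $W$ is an integer with
\begin{equation}\label{eq:run}
q-p\ge2W,\qquad p\le m/4,\qquad W\le m/4 .
\end{equation}
We shift the scores so that they are zero on the run. The formula will be encoded on the \emph{cluster} $I=\{1,\dots,W\}$ of consecutive vertices, which contains $c^*$. We rotate the polygon so that $u_1,\dots,u_{W+1}$ lie in the open upper half-plane, from left to right. A candidate outside $I$ is \emph{remote} if its cyclic distance from $I$ is at least $p/2$. The next lemma lets us ignore the candidates outside $I$.

\begin{lemma}\label{lem:pad}
Let $\mathcal V$ be the set of voters of a regular instance. Suppose that in every available ranking, $c^*$ has position at most $q+2$, and every candidate outside $I$ with position smaller than $p-1$ is remote. Then we can add $O(m|\mathcal V|)$ fixed voters so that $c^*$ wins if and only if no member of $I$ receives more points from $\mathcal V$ than $c^*$ does.
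\end{lemma}

\begin{proof}
For $p\le r\le q-2W+2$, let $\mathcal B_r$ consist of the rankings $R_\theta$ with $2-r\le\theta\le2W+r-1$. This range has at most $2m$ values. By~\eqref{eq:rank}, each candidate takes each position at most twice in $\mathcal B_r$. A member of $I$ takes each position $k\le r$ exactly twice, and never takes a position beyond $r+2W-2\le q$. So it receives exactly $Z=2(s(1)+\dots+s(p))$, and nobody receives more.

Let $j\notin I$. The reflection $j\mapsto W+1-j$, $\theta\mapsto2W+1-\theta$ preserves $I$ and $\mathcal B_r$, so we may assume that $j=W+g$ with $1\le g\le(m-W+1)/2$. Put
\[
k=\max\{1,\,p+1-2g\},\qquad k'=\min\{m,\,q+2\}.
\]

In $\mathcal B_p$, candidate $j$ receives at most $Z-s(k)$. This is trivial if $p=0$. Otherwise $k\le p$, and $\theta=2j+k-1$ satisfies
\[
2W+p\le\theta\le m+W+p<2m+2-p .
\]
So $R_\theta\notin\mathcal B_p$, and $j$ takes position $k$ at most once.

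In $\mathcal B_{q-2W+2}$, candidate $j$ receives at most $Z+s(k')$. Indeed, this family has the range $2W-q\le\theta\le q+1$, and $j$ has position at least $k'$ whenever $2j+k'-1-2m\le\theta\le2j-k'$. The two ranges meet, because $2j-k'\ge2W-q$ and $2j+k'-1-2m\le W\le q+1$.

Add $|\mathcal V|$ copies of both families. All members of $I$ gain the same amount, and $j$ gains at least $|\mathcal V|(s(k)-s(k'))$ less. Each voter of $\mathcal V$ gives $c^*$ at least $s(k')$. She gives $j$ at most $s(k)$: if $j$ is remote then $k=1$, and otherwise the position of $j$ is at least $\max\{1,p-1\}\ge k$. So $j$ never beats $c^*$.
\end{proof}

Both remaining reductions encode a 3-CNF formula $\varphi$ in the same way. Suppose that $\varphi$ has $M$ clauses and $L=3M$ occurrences of variables. Number the occurrences $1,\dots,L$ so that those of each variable are consecutive, with the positive ones before the negative ones. Call $j$ \emph{linked} if $j$ and $j+1$ are occurrences of the same variable.

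An \emph{orientation} marks each occurrence as \emph{left} or \emph{right}. It is \emph{proper} if there is no linked $j$ such that $j$ is right and $j+1$ is left. An occurrence is \emph{true} if it is positive and right, or negative and left.

\begin{lemma}\label{lem:orient}
If some proper orientation has a true occurrence in every clause, then $\varphi$ is satisfiable. Conversely, if $\varphi$ is satisfiable, then there is such an orientation that is constant on the occurrences of each variable.
\end{lemma}

\begin{proof}
In a proper orientation, no variable has both a true positive and a true negative occurrence. So some assignment satisfies all true occurrences. Conversely, given a satisfying assignment, mark an occurrence as right exactly when its variable is set to true.
\end{proof}

We begin with the vectors that distinguish only the first and the last position, such as $(2,1,\dots,1,0)$.

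\begin{lemma}\label{lem:ends}
Let $W=L+2M+3$, and suppose that~\eqref{eq:run} holds with $p=1$ and $q=m-1$. We can construct in polynomial time, without knowing the scores, a linear instance that is winning if $\varphi$ is satisfiable and losing otherwise.
\end{lemma}

\begin{proof}
Write $s=(\alpha,0,\dots,0,-\beta)$ with $\alpha,\beta>0$. From left to right, name the members of $I$
\[
a_0,a_1,\dots,a_L,\ c^*,\ b_0',b_1,b_1',\dots,b_M,b_M' .
\]
Give each $a$-candidate the offset $\Omega$, each $b$-candidate $b$ the offset $-\Omega-\ip{u_b}{u_{c^*}}$, and all others the offset $0$. We take $\Omega$ large enough that, on the segments chosen below, an $a$-candidate is first and a $b$-candidate is last. The first candidate at $z$ then maximizes $\ip{u_a}{z}$, and the last one maximizes $\ip{u_b}{u_{c^*}-z}$.

The first candidate changes from $a_{j-1}$ to $a_j$ when $z$ moves rightward across the ray from the origin with direction $u_{a_{j-1}}+u_{a_j}$. Let $b,\tilde b$ be consecutive $b$-candidates, in this order. The last candidate changes from $\tilde b$ to $b$ when $z$ moves rightward across the ray from $u_{c^*}$ with direction $-(u_b+u_{\tilde b})$. The vector $u_{c^*}$ is a positive combination of $u_{a_{j-1}}+u_{a_j}$ and $u_b+u_{\tilde b}$, so the two rays cross. Neither ray is horizontal. Hence a sufficiently short horizontal segment just above or just below the crossing meets these two rays and no others, in whichever order we wish.

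For occurrence $j$, lying in clause $i$, we thus obtain a voter whose possible pairs (first, last) are, from left to right,
\[
\begin{array}{ll}
(a_{j-1},b_i'),\ (a_j,b_i'),\ (a_j,b_i) & \text{if $j$ is positive,}\\[2pt]
(a_{j-1},b_i),\ (a_{j-1},b_{i-1}'),\ (a_j,b_{i-1}') & \text{if $j$ is negative.}
\end{array}
\]
Mark $j$ as right if this voter puts $a_j$ first, and as left otherwise. She can put $b_i$ last only if $j$ is true, and at the corresponding endpoint she does so.

For $c\in I$, the ranking $R_{2c}$ has $c$ first and $R_{2c+m-1}$ has $c$ last. In both, the candidate at the opposite end is outside $I$. Use these rankings to add fixed voters that
\begin{itemize}
\item put each of $c^*,b_1,\dots,b_M$ first twice,
\item put $a_j$ first once for each linked $j$, and
\item put each member of $I$ other than $b_1,\dots,b_M$ last once.
\end{itemize}
Now $c^*$ has the score $2\alpha-\beta$. Candidate $b_i$ beats it exactly when no voter puts $b_i$ last. For linked $j$, candidate $a_j$ beats it exactly when $j$ is right and $j+1$ is left. No other member of $I$ can beat it. Lemmas~\ref{lem:pad} and~\ref{lem:orient} complete the proof.
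\end{proof}

The remaining case is a run with at least two positions on one side, as in $2$-approval or $2$-veto. Here we must connect distant parts of the cluster. We do this with long voters on different horizontal lines, such that each line sees only the candidates above a certain level in a hierarchy.

\begin{lemma}\label{lem:two}
Let $W=4L+2$. Suppose that~\eqref{eq:run} holds, and that either {\rm(A)} $p\ge2$, or {\rm(B)} $p\le1$ and $q\le m-2$. We can construct in polynomial time, without knowing the scores, a linear instance that is winning if $\varphi$ is satisfiable and losing otherwise.
\end{lemma}

\begin{proof}
From left to right, $I$ consists of $c^*$, a block $a_j,b_j,b_j',a_j'$ for each occurrence $j$, and one more candidate. We call the two ends of $I$ the \emph{sentinels}. Let $D$ be vertex $W+1$, and call $I\cup\{D\}$ the \emph{core}. Until Step~2 we consider only the core. We write $(c,c')$ for a ranking of the core that begins with $c,c'$.

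Let $H=2M+1$. The sentinels and all $b_j,b_j'$ have \emph{level} $H$. The \emph{key} of occurrence $j$ is $a_j$ if $j$ is positive, and $a_j'$ if $j$ is negative. If $j$ lies in clause $i$, its key has level $2i$, and the other one of $a_j,a_j'$ has level $2i-1$. Let $S_h$ be the set of members of $I$ with level at least $h$. Thus $S_1=I$.

\emph{Step 1: the geometry.} Write $u_c=(\xi_c,\psi_c)$. These points lie on the upper half of the circle, which is the graph of a strictly concave function. Let $P_h$ be the piecewise linear function through the points $u_c$ with $c\in S_h$. It is concave and has a corner at every non-sentinel of $S_h$. For $c\in I$ we have $P_h(\xi_c)\le\psi_c$, with equality exactly when $c\in S_h$. Define
\[
o_c=\sum_{h=1}^H\big(P_h(\xi_c)-\psi_c\big)\quad(c\in I),\qquad y_h=H-h+\tfrac12,\qquad G_h=\tfrac12P_h+\sum_{g>h}P_g .
\]
Rearranging gives
\[
U_c(x,y_h)=\xi_cx+G_h(\xi_c)-\tfrac12\big(\psi_c-P_h(\xi_c)\big)-\sum_{g<h}\big(\psi_c-P_g(\xi_c)\big).
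\]
So $U_c(x,y_h)\le\xi_cx+G_h(\xi_c)$, with equality exactly when $c\in S_h$. The function $G_h$ is concave and piecewise linear, and its corners are exactly the non-sentinels of $S_h$. Therefore, as $x$ increases along the line $y=y_h$, the best member of $I$ runs through $S_h$ from left to right. Each member of $S_h$ is uniquely best on an open interval, and no other member of $I$ is ever best.

Fix a point in each of these open intervals. Choose $o_D$ so large that $D$ is strictly above all of $I$ at these points, and hence on the horizontal segments between them. For any set of consecutive members of $S_h$, we now have a voter whose options are exactly $(D,c)$ for $c$ in that set. We call her a \emph{router of level $h$}. A router is \emph{free} if her set consists of all non-sentinels of $S_h$.

Next choose $y^*$ so large that the values $o_c+y^*\psi_c$, for $c$ in the core, are strictly concave as a function of $\xi_c$. On the line $y=y^*$ the utilities are then strictly concave in $\xi_c$, so the best two candidates are always neighbors. Moreover, $c+1$ overtakes $c-1$ after $c$ does and before $c+1$ overtakes $c$. Hence, as $x$ increases, the ranking of the core goes through
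\[
(1,2),\ (2,1),\ (2,3),\ (3,2),\ (3,4),\ \dots,
\]
and each of these holds without ties in the first two places on an open interval. So this line provides the following voters:
\begin{itemize}
\item a \emph{switch} for block $j$, with options $(b_j,a_j)$, $(b_j,b_j')$, $(b_j',b_j)$, $(b_j',a_j')$;
\item a \emph{balancer} for block $j$, with options $(b_j,b_j')$, $(b_j',b_j)$;
\item fixed voters $(c,c')$ for any two neighbors $c,c'\in I$.
\end{itemize}

\emph{Step 2: placing the core in the ranking.} In case (A), give a large positive offset to $p-2$ remote candidates other than $D$. These exist, since at least $m-W-p\ge p$ candidates are remote. Give a large negative offset to all remaining candidates outside the core. The voters of Step~1 then rank the core in positions $p-1,\dots,p+W-1$. Put $\alpha=s(p-1)$ and $\beta=s(p)$.

In case (B), replace the offsets of the core and all voter positions by their negatives. This reverses every ranking of the core. Give a large positive offset to $q-W+1$ other candidates, and a large negative offset to the rest. The core then occupies positions $q-W+2,\dots,q+2$, and $(c,c')$ means that $c$ has position $q+2$ and $c'$ has position $q+1$. Put $\alpha=-s(q+2)$ and $\beta=-s(q+1)$.

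In both cases $\alpha\ge\beta>0$. We say that $(c,c')$ puts \emph{load} $\alpha$ on $c$ and load $\beta$ on $c'$. The rest of the core lies in the run. So the score of a core candidate equals its load in case (A), and minus its load in case (B). The hypotheses of Lemma~\ref{lem:pad} hold, so it suffices to compare $c^*$ with the members of $I$.

\emph{Step 3: the voters.} We create the following uncertain voters:
\begin{itemize}
\item one switch and one balancer for each block;
\item for each linked $j$, a router of level $H$ with the set $\{b_j',b_{j+1}\}$;
\item for each variable, a free router of level $H$;
\item for each clause $i$, one free router of level $2i$ and two of level $2i-1$.
\end{itemize}
There are $L$ routers of level $H$ and $L$ clause routers. The \emph{target} of a candidate is $\beta$ for $a_j$ and $a_j'$, it is $\alpha+\beta$ for $b_j$ and $b_j'$, and it is $0$ for the sentinels.

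For each $c\in I$ that is a sentinel or an $a$-candidate, add a fixed voter $(c,c')$, where $c'\in I$ is a neighbor of $c$. For every member of $I$, the target plus the load from fixed voters is now $\alpha$ plus at most three times $\beta$. Add fixed voters $(D,c)$ until this sum is $\alpha+3\beta$ for every $c\in I$.

From now on, ``load'' refers to the uncertain voters only. They never load a sentinel. So $c^*$ wins if and only if every load in $I$ is at most its target, in case (A), or at least its target, in case (B). The total load on $I$ is always $2L(\alpha+\beta)+2L\beta$, which is also the sum of the targets. In both cases, therefore,
\begin{equation}\label{eq:exact}
\text{$c^*$ wins}\iff\text{every member of $I$ has exactly its target load.}
\end{equation}

\emph{Step 4: satisfiable formulas.} Take an orientation from Lemma~\ref{lem:orient} that is constant on each variable. If $j$ is left, its switch votes $(b_j,a_j)$ and its balancer votes $(b_j',b_j)$. Then $a_j$ and $b_j$ reach their targets, while $b_j'$ and $a_j'$ each lack $\beta$. If $j$ is right, they vote $(b_j',a_j')$ and $(b_j,b_j')$, and then $a_j$ and $b_j$ each lack $\beta$.

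Consider a variable whose occurrences are left. Its linked routers fill $b_j'$ in all its blocks but the last, and its free router fills the last one. If the occurrences are right, the linked routers fill $b_j$ in all blocks but the first, and the free router fills the first one. In each clause, three $a$-candidates lack $\beta$, and one of them is the key of a true occurrence. The router of level $2i$ fills this key, and the two routers of level $2i-1$ fill the others. All these options hold without ties at suitable points, so the instance is winning.

\emph{Step 5: the converse.} Suppose that all targets are met. The $b$-candidates have total target $2L(\alpha+\beta)$. They receive $L(\alpha+\beta)$ from the balancers, $L\beta$ from the routers of level $H$, and at least $L\alpha$ from the switches. This already accounts for the total. So no clause router loads a $b$-candidate, and every switch votes $(b_j,a_j)$ or $(b_j',a_j')$. Mark $j$ as left in the first case and as right in the second.

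If $j$ is right, then $b_j'$ receives $\alpha$ from its switch and at least $\beta$ from its balancer, so no router can load it. Likewise, no router can load $b_{j+1}$ if $j+1$ is left. For linked $j$, some router must load $b_j'$ or $b_{j+1}$. Hence the orientation is proper.

We claim, by induction on $i=M,\dots,1$, that the six $a$-candidates of clause $i$ are loaded by the three routers of clause $i$ and by no other router. By the induction hypothesis and the above, these three routers load no candidate of level greater than $2i$. They cannot reach levels below $2i-1$. So they put $3\beta$ on the six candidates, and the switches add $3\beta$. This exhausts the total target $6\beta$ and proves the claim.

In particular, the router of level $2i$ loads a key of clause $i$. This key has target $\beta$, so its switch does not load it, which means that its occurrence is true. By Lemma~\ref{lem:orient}, $\varphi$ is satisfiable.
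\end{proof}

\subsection{The Dichotomy}

The three reductions together cover all score vectors that are not exceptional.

\begin{theorem}\label{thm:uniform}
There are a polynomial $g$ and a polynomial-time algorithm with the following property. The input is a 3-CNF formula $\varphi$, an integer $m\ge g(|\varphi|)$ in unary, and a nonempty set $K\subseteq[m-1]$ other than $\{1\}$ and $\{m-1\}$. The output is an instance of $\pw{2}$ with $m$ candidates, whose voters are points and horizontal segments. For every score vector $s$ with $K(s)=K$ and every way of breaking ties, $c^*$ is a possible winner if and only if $\varphi$ is satisfiable.
\end{theorem}

\begin{proof}
Compute an instance of N3DM, with numbers in unary, that is equivalent to $\varphi$. Let $B$ be its bound, let $W_0=4L+2$, and choose $g$ so that $m\ge48BW_0$. If $|K|\ge6B$, apply Lemma~\ref{lem:many}.

Otherwise there are at most $6B$ runs, so one of them has length at least $2W_0$. Let $\{p+1,\dots,q\}$ be the first such run. Then $p\le12BW_0\le m/4$, so~\eqref{eq:run} holds for every $W\le W_0$. If $p\ge2$ or $q\le m-2$, apply Lemma~\ref{lem:two}. If not, then $K\subseteq\{1,m-1\}$, which forces $K=\{1,m-1\}$, and we apply Lemma~\ref{lem:ends}. In each case Lemma~\ref{lem:realize} gives the required instance.
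\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $d\ge2$. Then $\pw{d}$ is in P for plurality and veto, and NP-complete for every other pure scoring rule.
\end{theorem}

\begin{proof}
Imber et al.~\cite{imber} solve $\pw{d}$ in polynomial time for plurality and veto in every fixed dimension. Deleting an entry from a plurality vector leaves a plurality vector or a constant one, and similarly for veto. So a pure rule whose vectors are all exceptional is plurality or veto. For any other pure rule, $s_m$ is not exceptional for all large $m$, and Theorem~\ref{thm:uniform} shows that $\pw{2}$ is NP-hard. For $d>2$, append zero coordinates.
\end{proof}

Purity is used only to find a suitable $m$. The same proof gives NP-completeness for any rule such that, for some constant $\gamma$, every interval $[m,m^\gamma]$ with large $m$ contains the length of a non-exceptional vector. Degenerate boxes are not essential either. The estimate in Lemma~\ref{lem:realize} has slack, so the voters can be thickened to boxes of positive volume.

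\section{$\pw{1}$ with Truncated Borda Rules}\label{sec:line}

This section shows that no dichotomy like Theorem~\ref{thm:dichotomy} holds on the line, assuming ETH. We need an algorithm and a reduction for truncated rules, both with explicit dependence on the length of the truncation. The algorithm in~\cite{ssw} is analyzed for constant length, so we include a short version of it.

\begin{lemma}\label{lem:dp}
If $s(k+1)=\dots=s(m)=0$, then $\pw{1}$ can be solved in time $(n\,s(1)+1)^{O(k)}$ times a polynomial in the input size.
\end{lemma}

\begin{proof}
Number the cells from left to right. Voter $i$ may use an interval $[l_i,r_i]$ of cells, and we sort the voters so that $r_1\le\dots\le r_n$. Say that a cell \emph{supports} its first $k$ candidates. By~\eqref{eq:window}, the cells that support a given candidate form an interval. We try every possible score $Z\le n\,s(1)$ of $c^*$.

The subproblem $(j,a,b)$ concerns the voters $i\le j$ with $l_i\in[a,b]$. A \emph{solution} places each of them in $[l_i,r_i]\cap[a,b]$ so that no candidate receives more than $Z$. Its \emph{signature} records the scores of $c^*$ and of the candidates supported by $a$ or $b$. There are at most $(Z+1)^{2k+1}$ signatures, and we compute those that occur. This is trivial if there are no voters. If $l_j\notin[a,b]$, we copy the answer for $(j-1,a,b)$.

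Otherwise, consider a solution that places voter $j$ in cell $x$. Suppose that a voter $i<j$ with $l_i\le x$ is in a cell $x'>x$. Since $x'\le r_i\le r_j$, the two voters may exchange cells. This preserves all scores and moves $j$ to the right. So every signature is attained by a solution that consists of a cell $x$ for voter $j$, a solution of $(j-1,a,x)$, and a solution of $(j-1,x+1,b)$.

We try all $x$ and all pairs of signatures of these two subproblems. If a candidate supported by one of $a,x,x+1,b$ receives points in a subproblem, then it is supported by an end cell of that subproblem, by the interval property. So its total score is known. Any other candidate receives points in at most one subproblem, and none from voter $j$. We can therefore check the bound $Z$ and compute the new signature. Finally, we accept if the subproblem with all voters and all cells has a signature in which $c^*$ receives $Z$.
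\end{proof}

\begin{lemma}\label{lem:vc}
Let $(V,E)$ be a graph, let $b\le|V|$, and let $k\ge2|V|+2|E|+2$ and $m\ge5k$. In time polynomial in $m$ we can construct an instance of $\pw{1}$ with $m$ candidates in which $c^*$ is a possible winner under $k$-truncated Borda if and only if the graph has a vertex cover of size at most $b$.
\end{lemma}

\begin{proof}
Let $c_i=i+i^2/(4m^2)$. The midpoints of the pairs $i<j$ are distinct, and are ordered lexicographically by $(i+j,\,j-i)$. If $j-i\le k$, call the midpoint the \emph{event} $(i,j)$. A voter who crosses this event from left to right swaps the positions $j-i$ and $j-i+1$, and so moves one point from $c_i$ to $c_j$. Other midpoints do not affect the scores. A \emph{gap} is the open interval between two consecutive events.

Let $\nu=|V|$. Put $\nu+1$ fixed voters in each gap between the events $(k,2k)$ and $(3k,4k)$. In this range, any two consecutive values of $i+j$ account for $k$ events. So~\eqref{eq:window} shows that, for $h\le k$, candidate $c_i$ is among the first $h$ in at most $hk$ of these gaps, with equality if $2k\le i\le3k$. The score that a voter gives to $c_i$ is the number of $h\le k$ for which $c_i$ is among her first $h$. Hence $c_{2k},\dots,c_{3k}$ have the same score $Z$, and nobody has more. Any two of these $k+1$ candidates define an event.

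Assign roles to them from left to right. First come a \emph{sink} and $c^*$. Then, for each vertex, come one \emph{port} for each incident edge, followed by a \emph{head}. Then come consecutive candidates $z_0,\dots,z_{\nu-1}$. We make three changes. In each of them we take voters from the gap just before the first event named, and all these gaps are different.
\begin{itemize}
\item For each vertex $v$, with head $c_i$ and with $z_0=c_j$, let one voter range across the consecutive events $(i,j),(i-1,j+1),\dots,(i-\deg v,j+\deg v)$. The first gives a point to $z_0$. The others take one point from each port of $v$.
\item For each edge, let one voter range across the event of its two ports.
\item Move fixed voters across events of the sink, so as to give $\nu$ extra points to $c^*$, $\nu-b$ to $z_0$, $\nu+1$ to the left port of each edge, and $\nu$ to its right port.
\end{itemize}

Now $c^*$ has the score $Z+\nu$, and only $z_0$ and the ports can beat it. Candidate $z_0$ does not beat it exactly when at most $b$ vertex voters cross their first event. The two ports of an edge hold one surplus point, which the voter of that edge can put on either port. This point must be removed by the voter of one of the two endpoints. So if $c^*$ wins, the vertex voters who cross an event form a vertex cover of size at most $b$. Conversely, given such a cover, move its voters to their right endpoints and put each surplus point on a port of a vertex in the cover.
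\end{proof}

\begin{theorem}\label{thm:line}
Let $k(m)=\lceil\ln^2m\rceil$. The $k(m)$-truncated Borda rule is pure. Assuming ETH, $\pw{1}$ under this rule is neither in P nor NP-complete.
\end{theorem}

\begin{proof}
We have $1\le k(m)<m$ and $k(m+1)-k(m)\in\{0,1\}$, so the rule is pure. By Lemma~\ref{lem:dp}, instances of size $N$ can be solved in time $2^{O(\log^3N)}$. NP-hardness would therefore contradict ETH. On the other hand, Lemma~\ref{lem:vc} applies with $k=k(m)$ for some $m=2^{O(\sqrt{|V|+|E|})}$. A polynomial-time algorithm would thus solve \textsc{Vertex Cover} in time $2^{O(\sqrt{|V|+|E|})}$, which also contradicts ETH.
\end{proof}

\section{The Weighted Possible Winner Problem}

With weights, a dichotomy holds in every dimension and for each individual score vector. On the line it is governed by the following condition:
\begin{equation}\label{eq:star}
\big(s(1)-s(i)\big)\big(s(1)-s(j)\big)>\delta_i\delta_j\quad\text{for some $i,j\ge2$ with $i+j\le m+1$.}\tag{$*$}
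\end{equation}
We first show that if~\eqref{eq:star} fails, a candidate cannot be beaten from both sides. This remains true if the two comparisons use different ways of breaking ties.

\begin{lemma}\label{lem:concave}
Suppose that~\eqref{eq:star} fails, and let $b=c_p$ with $1<p<m$. There is $\lambda\in[0,1]$ such that
\begin{equation}\label{eq:concave}
\lambda\big(R(a)-R(b)\big)+(1-\lambda)\big(R'(c)-R'(b)\big)\le0
\end{equation}
for all candidates $a<b<c$ and any two rankings $R,R'$ that sort the candidates by distance from a common point. If $s(1)>s(m-p+1)$, then $\lambda>0$.
\end{lemma}

\begin{proof}
We choose $\lambda$ so that
\begin{align*}
(1-\lambda)\big(s(1)-s(j)\big)&\le\lambda\delta_j &&\text{for }2\le j\le m-p+1,\\
\lambda\big(s(1)-s(i)\big)&\le(1-\lambda)\delta_i &&\text{for }2\le i\le p .
\end{align*}
Each condition is either vacuous or a bound lying in $[0,1]$. The first line gives the lower bounds $\frac{s(1)-s(j)}{s(1)-s(j)+\delta_j}$, and the second gives the upper bounds $\frac{\delta_i}{s(1)-s(i)+\delta_i}$. Such a lower bound is at most such an upper bound exactly when $(s(1)-s(i))(s(1)-s(j))\le\delta_i\delta_j$. This holds because $i+j\le m+1$. So $\lambda$ exists, and the case $j=m-p+1$ gives the last assertion.

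Let $x$ be the common point. Inequality~\eqref{eq:concave} is clear unless $R'(c)>R'(b)$ or $R(a)>R(b)$. The two cases are symmetric, so assume the first. Then $x\ge(b+c)/2$. Let $j$ be the number of candidates within distance $x-b$ of $x$. They include $b$ and $c$ and nobody to the left of $b$, so $2\le j\le m-p+1$. In both rankings, $b$ has position at most $j$ and $a$ has position greater than $j$. Thus $R(a)-R(b)\le-\delta_j$ and $R'(c)-R'(b)\le s(1)-s(j)$, and~\eqref{eq:concave} follows.
\end{proof}

\begin{lemma}\label{lem:easy}
On score vectors for which~\eqref{eq:star} fails, $\wpw{1}$ can be solved in time polynomial in the input size, even if $m$ is not fixed.
\end{lemma}

\begin{proof}
Let $k$ be the smallest step, let $c^*=c_p$, and write $S$ for total scores. Each voter has at most $m^2$ rankings. So we can maximize the difference between the scores of two given candidates by treating each voter separately. If $k>m/2$, then $c_k$ always receives $s(1)$, and $c^*$ can win exactly when every voter can give it $s(1)$. From now on let $k\le m/2$.

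Suppose first that $k\le p\le m-k+1$. We claim that $c^*$ wins as soon as neither of its neighbors beats it. Let $a<c_{p-1}$. Lemma~\ref{lem:concave} applies to $b=c_{p-1}$ with $\lambda>0$, since $m-p+2>k$. Taking $R=R'$ and summing over the voters gives
\[
\lambda S(a)+(1-\lambda)S(c^*)\le S(c_{p-1})\le S(c^*),
\]
so $S(a)\le S(c^*)$. The right side is symmetric, which proves the claim.

For each neighbor, we test whether there is a completion in which this neighbor does not beat $c^*$. Passing the tests is necessary, and it is clearly sufficient if $c^*$ has only one neighbor. Suppose that it has two neighbors $a$ and $c$, and that both tests succeed. Transform one witnessing completion into the other by moving one voter by one cell at a time. For two consecutive or equal completions, the two rankings of each voter sort the candidates by distance from a common point. Summing~\eqref{eq:concave} with $b=c^*$ shows that $a$ cannot beat $c^*$ in one of these completions while $c$ beats $c^*$ in the other. If $c^*$ lost in every completion of the sequence, the same neighbor would therefore beat it throughout. This contradicts the choice of the two ends, so $c^*$ is a possible winner.

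Finally, suppose that $p>m-k+1$; the case $p<k$ is symmetric. Let $e=c_{m-k+1}$. If a voter ranks a candidate to the right of $e$ above $e$, then $e$ is among her first $k$. So every voter gives $e$ at least as much as any candidate to its right. Hence $c^*$ wins exactly when every voter gives equal scores to $c^*$ and $e$, and $e$ wins. By the claim above, $e$ wins exactly when $c_{m-k}$ does not beat it. We restrict each voter to the rankings with $R(c^*)=R(e)$, reject if some voter has none, and test whether the maximum of $S(e)-S(c_{m-k})$ is nonnegative.
\end{proof}

\begin{lemma}\label{lem:hard}
For every score vector that satisfies~\eqref{eq:star}, $\wpw{1}$ is NP-hard.
\end{lemma}

\begin{proof}
Take $i,j$ as in~\eqref{eq:star}, and let $\Delta>0$ be the difference between the two sides of the inequality. Place candidates $a,b,c$ at $-1,0,1$. Place $i-2$ candidates in $(-1.1,-1.05)$, another $j-2$ in $(1.05,1.1)$, and the rest beyond $10$. All voters will lie in $[-1,1]$. Each additional candidate is then always ranked below $a$, or always below $c$, and can be ignored.

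The \emph{effect} of a ranking $R$ is the vector $(R(a)-R(b),\,R(c)-R(b))$. The voters at $-1$ and at $1$ have the effects
\[
e_-=\big(s(1)-s(i),\,-\delta_i\big),\qquad e_+=\big(-\delta_j,\,s(1)-s(j)\big).
\]
We have $(s(1)-s(j))e_-+\delta_ie_+=(\Delta,0)$ and $\delta_je_-+(s(1)-s(i))e_+=(0,\Delta)$. So fixed voters at $\pm1$ can produce the total effect $\Delta(u,v)$ for any integers $u,v\ge0$. Given an instance of \textsc{Partition} with total $2A$, we create an uncertain voter of weight $\Delta w$ for each of its numbers $w$.

Suppose that $\delta_1>0$. Give these voters the interval $[-0.51,-0.49]$. They rank $a$ and $b$ first, in either order, and rank $c$ in position $i+1$. If their weight is split evenly between the two orders, their total effect is $-\Delta A\,(0,\ s(1)+s(2)-2s(i+1))$. Add fixed voters that cancel it, and let $c^*=c$. In an even split $a$, $b$ and $c$ are tied. In any other split the score of $c$ is the same, and $a$ or $b$ beats it.

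Suppose that $\delta_1=0$. Give the voters the interval $[-0.4,0.4]$, and let $c^*=b$. By~\eqref{eq:star}, the numbers $\gamma=s(1)-s(i+1)$ and $\gamma'=s(1)-s(j+1)$ are positive. The left endpoint has the effect $(0,-\gamma)$ and the right endpoint has $(-\gamma',0)$. At every point of the interval, $b$ is first and $a$ or $c$ is second, so the effect is coordinatewise at least one of these two. We may thus assume that the voters use only the endpoints. Add fixed voters with total effect $\Delta A(\gamma',\gamma)$. Then $b$ wins exactly when each endpoint carries weight at least $\Delta A$.

In both cases, $c^*$ is a possible winner if and only if the numbers can be split evenly.
\end{proof}

\begin{theorem}\label{thm:weighted}
Let $s$ be a score vector of length $m$.
\begin{enumerate}
\item[(a)] $\wpw{1}$ under $s$ is NP-complete if~\eqref{eq:star} holds, and is in P otherwise. For a scoring rule, $\wpw{1}$ is NP-complete if one of its vectors satisfies~\eqref{eq:star}, and is in P otherwise.
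\item[(b)] If $d\ge2$ and $m\ge3$, then $\wpw{d}$ under $s$ is NP-complete. Hence $\wpw{d}$ is NP-complete for every scoring rule.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemmas~\ref{lem:easy} and~\ref{lem:hard}. For part (b) we reduce from \textsc{Partition}, with total $2A$, by reusing the proof of Lemma~\ref{lem:many}. Pick a step $k$, and choose $\tau$ so that some pair occupies the positions $(k,k+1)$. Give this pair the label $0$ and the other pairs the labels $1,2,\dots$. Put $\Gamma=\{0\}$, $\mu_0=A$ and $Q=m$. Since $m\ge3$, we can choose $c^*$ outside pair $0$.

Carry out Step~1. For each number $w$, create a voter of weight $w$ on the segment $|x|\le\frac12$, $y=0$. She can cross the label $0$ and no other. Carry out Step~3, counting voters by weight and replacing copies of a fixed voter by one weighted voter. Then $c^*$ wins if and only if the voters who cross $0$ have total weight $A$. Lemma~\ref{lem:realize} is unaffected by weights, and completes the reduction.
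\end{proof}

For $k$-approval, condition~\eqref{eq:star} says that $k<m/2$, and for Borda it says that $m\ge4$. This recovers the weighted results of~\cite{ssw}. The theorem also gives tractable rules in which all scores are different, such as $s(k)=2^m-2^k$.

\section{Conclusion}

We have classified the possible winner problem for all pure scoring rules in every dimension $d\ge2$, and the weighted problem for all scoring rules in every dimension. A second issue removes all the tractability that geometry provides on the line: only plurality and veto remain in P.

For unweighted voters on the line, Theorem~\ref{thm:line} rules out a dichotomy under ETH, but it does not determine the complexity of each rule. In particular, Lemma~\ref{lem:vc} requires $m\ge5k$, so it does not cover the untruncated Borda rule, about which~\cite{ssw} asks. It would also be interesting to know whether Theorem~\ref{thm:dichotomy} persists when all boxes are congruent squares, which models a uniform measurement error. Our reductions rely on voters of very different lengths.

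\end{document}
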